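\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof that isomorphism of finite extensions\\
of free groups is in \PSPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

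\begin{document}
\maketitle

\begin{abstract}
S\'enizergues and Wei\ss\ showed that a group given by a virtually free
presentation can be decomposed as a finite graph of finite groups in \NP, and
deduced that isomorphism of such groups is in \PSPACE. For groups given by
context-free grammars for their word problems they obtained doubly exponential
bounds. We give a simpler proof of these results. The existence of a small
decomposition, which is the main difficulty, is proved directly from
Bass--Serre theory and the fact that nested sets define a tree. For grammars of
size $N$ the proof also lowers the bounds to $2^{\Oh(N\log N)}$.
\end{abstract}

\section{Introduction}

The isomorphism problem, posed by Dehn \cite{Dehn}, asks whether two finite
descriptions define the same group. No algorithm solves it for all finite
presentations. Within a class where it is solvable, its complexity may depend
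on how the groups are described.

A finitely generated virtually free group has several natural descriptions. One
can list a basis of a free subgroup of finite index, coset representatives, and
the rules for multiplying them; this is a \emph{virtually free presentation}.
One can give a context-free grammar for the word problem; by the theorem of
Muller and Schupp \cite{MS83,Dun85}, no other groups have such a grammar.
Finally, one can give a finite graph of finite groups.

Krsti\'c \cite{Krstic} proved that isomorphism of virtually free groups is
decidable, and S\'enizergues \cite{Sen93,Sen96} found primitive recursive bounds
for the first two descriptions. S\'enizergues and Wei\ss\ \cite{SW} reduced
these to polynomial and doubly exponential space, respectively, by converting
the input into a graph of groups. Later work places the problem in
$\Sigma_3^{\mathsf P}$ for plain groups given by suitable rewriting systems
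\cite{DEPQW}. We know of no other proof of the results of \cite{SW}.

\paragraph*{Contribution.}
We prove the following statements, where $N$ is the size of the input.
\begin{itemize}
\item[(A)] A context-free grammar for the word problem of $G$ can be converted
into a finite graph of finite groups for $G$ in $\NTIME(2^{\Oh(N\log N)})$
(Theorem~\ref{thm:A}).
\item[(B)] For a virtually free presentation, this conversion is in \NP\
(Theorem~\ref{thm:B}).
\item[(C)] Isomorphism of groups given by context-free grammars is in
$\DSPACE(2^{\Oh(N\log N)})$ (Theorem~\ref{thm:C}).
\item[(D)] Isomorphism of groups given by virtually free presentations is in
\PSPACE\ (Theorem~\ref{thm:D}).
\end{itemize}
Statements (B) and (D) are those of \cite{SW}. For (A) and (C) the bound there
is $2^{2^{\Oh(N^2)}}$, or $2^{2^{\Oh(N)}}$ in Chomsky normal form.

As in \cite{SW}, the algorithm guesses a graph of groups and an isomorphism, so
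the task is to show that small ones exist. The proof in \cite{SW} starts from
the theory of optimal cuts of Diekert and Wei\ss\ \cite{DW}, which provides an
action on a tree with finite stabilizers. It collapses this tree to a reduced
one, so that the edge bounds of S\'enizergues \cite{Sen96} and Linnell
\cite{Linnell} apply. It then analyzes the equivalence classes of cuts that
form the vertices. The guess is verified with pushdown automata and rational
subsets.

None of these steps is needed here. We use \emph{thin} cuts, those which are
not Boolean combinations of lighter cuts, and we keep all of them. They
generate every cut, finite sets included, and so the group embeds in their
tree. One paragraph each then bounds the number of orbits, the stabilizers and
the distortion of the embedding, in terms of a single parameter $K$
(Lemmas~\ref{lem:orbits}--\ref{lem:distance}). The resulting isomorphism is
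short in \emph{both} directions, so it can be verified by solving word
problems. The exponential gain for grammars comes from using the variables as
additional generators.

Several ingredients are known, although we prove them in full. The weight of a
cut is Bergman's \cite{Bergman}. Thin cuts go back to Dicks and Dunwoody
\cite{DD}, and the use of Bergman's weight to obtain nested generating sets
(Lemma~\ref{lem:thin}) is found in Bowditch \cite{Bowditch}, who credits
Dunwoody for the construction, and in Dicks \cite{Dicks}.
Lemma~\ref{lem:linked} is a standard parity argument, cf.\ \cite{Timar}.
Lemma~\ref{lem:orbits} is modeled on Dunwoody's count of tracks \cite{Dun85},
and Lemma~\ref{lem:stab} has counterparts in \cite{TW,DW}. Further credits are
given in Section~\ref{sec:inputs}. The passage from (A) and (B) to (C) and (D)
is that of \cite{SW} and quotes the same theorem on slide moves
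\cite{Forester,CF}; we claim no simplification of this step.

\paragraph*{Outline.}
Section~\ref{sec:prelim} introduces $K$-bounded presentations and the tree of
thin cuts. Section~\ref{sec:bounds} obtains from this tree a graph of groups of
size polynomial in $K$. Section~\ref{sec:inputs} determines $K$ for the two
kinds of input. The algorithms are in Sections~\ref{sec:main}
and~\ref{sec:iso}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Complexity.}
As in \cite{SW}, a non-deterministic machine solves a function problem if on
every admissible input some computation accepts, and all accepting computations
produce a correct output.

\paragraph*{Presentations.}
A \emph{presentation} $(\Sigma,R)$ consists of a finite alphabet $\Sigma$ with
a fixed-point-free involution $a\mapsto\ov a$ and a finite set $R$ of non-empty
words, the \emph{relators}. We require $a\ov a\in R$ for all $a\in\Sigma$. Thus
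the monoid $G=\Sigma^*/\{r=1\mid r\in R\}$ is a group.

\paragraph*{Cayley graphs.}
A directed edge $e$ of a graph has a source $s(e)$, a target $t(e)$ and a
reverse $\ov e$. Paths may repeat vertices and edges. The Cayley graph $\Gamma$
of $(\Sigma,R)$ has vertex set $G$ and, for $g\in G$ and $a\in\Sigma$, an edge
from $g$ to $ga$ labeled $a$, whose reverse is labeled $\ov a$. The group acts
on it from the left. We write $d$ for the distance in $\Gamma$, and put
$|g|=d(1,g)$ and $B(n)=\{g : |g|\le n\}$. A \emph{cell} is a closed path
labeled by a relator. Every edge lies on a cell.

\paragraph*{Cuts.}
For $C\subseteq G$ let $\ov C=G\setminus C$. Let $\delta C$ be the set of
undirected edges between $C$ and $\ov C$, and $\partial C$ the set of their
endpoints in $C$. We call $C$ a \emph{cut} if $\delta C$ is finite, and a
\emph{$K$-cut} if $|\delta C|\le K$. Unlike \cite{SW}, we do not ask that $C$
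or $\ov C$ be connected or non-empty, so the cuts form a Boolean algebra.
Symmetric differences satisfy
$\delta(C\mathbin\triangle D)=\delta C\mathbin\triangle\delta D$. Only
$\emptyset$ and $G$ have empty boundary, and hence $\delta C$ determines $C$ up
to complement. The \emph{corners} of two sets $C,D$ are $C\cap D$,
$C\cap\ov D$, $\ov C\cap D$ and $\ov C\cap\ov D$. The sets are \emph{nested} if
some corner is empty.

\subsection{Bass--Serre theory}\label{sec:bs}

A \emph{graph of groups} $\cG$ over a finite connected graph $Y$ has a group
$G_P$ for each vertex $P$, and for each directed edge $y$ a group
$G_y=G_{\ov y}$ and an embedding $\iota_y\colon G_y\to G_{s(y)}$. Our groups
$G_P$ and $G_y$ are finite and are encoded by multiplication tables. Let $Y_0$
be a spanning tree of $Y$, and let $\Delta$ be the disjoint union of the vertex
groups and the set of directed edges. The \emph{fundamental group}
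$\pi_1(\cG,Y_0)$ is the quotient of $\Delta^*$ by the relations of the vertex
groups together with
\[
y\ov y=1,\qquad \ov y\,\iota_y(a)\,y=\iota_{\ov y}(a)\quad(a\in G_y),\qquad
y=1\quad(y\text{ in }Y_0).
\]
Up to isomorphism it does not depend on $Y_0$.

Its word problem is solvable in polynomial time, with $\cG$ part of the input.
Insert paths of $Y_0$ to bring the word into the form $g_0y_1g_1\cdots y_ng_n$,
read along a closed path of $Y$. Then replace factors $\ov y\,\iota_y(a)\,y$ by
$\iota_{\ov y}(a)$ and multiply in the vertex groups for as long as possible.
The word is trivial exactly if this ends with $n=0$ and $g_0=1$
\cite[I.5.1--5.2]{Serre}.

\begin{theorem}[{\cite[I.5.4, Theorem~13]{Serre}}]\label{thm:bs}
Let $G$ act on a tree without inverting an edge, with finite quotient $Y$. Let
the subtree $T_0$ be a lift of a spanning tree $Y_0$ of $Y$. There are a graph
of groups $\cG$ over $Y$ and, for each directed edge $y$, a lift $\wt y$ and an
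element $g_y\in G$ such that
\begin{enumerate}
\item $G_P$ is the stabilizer of the vertex of $T_0$ above $P$;
\item $s(\wt y)\in T_0$ and $t(\wt y)\in g_yT_0$;
\item the inclusions $G_P\to G$ and $y\mapsto g_y$ define an isomorphism
$\pi_1(\cG,Y_0)\to G$.
\end{enumerate}
\end{theorem}

The tree will come from the following standard construction.

\begin{proposition}[{\cite{Dun79}, \cite[Section~II.1]{DD}}]\label{prop:tree}
Let $\cC$ be a family of pairwise nested, non-empty, proper subsets of $G$,
closed under complement and left translation. Suppose that any two elements of
$G$ are separated by only finitely many members of $\cC$. Then $G$ acts,
possibly with inversions, on a tree $T$ with a vertex $v$ such that
\[
e\longmapsto C_e=\{g\in G : gv\text{ lies on the same side of $e$ as }t(e)\}
\]
is an equivariant bijection from the directed edges of $T$ to $\cC$.
\end{proposition}

\subsection{Bounded presentations}

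\begin{definition}
Let $K\ge2$ be an integer. A presentation of $G$ is \emph{$K$-bounded} if
\begin{itemize}
\item[(K1)] its relators have total length at most $K$;
\item[(K2)] every cut is a finite union of $K$-cuts;
\item[(K3)] every finite subgroup of $G$ has order at most $K$.
\end{itemize}
\end{definition}

We fix a $K$-bounded presentation until the end of Section~\ref{sec:bounds}.
Call a cut $C\ne\emptyset,G$ \emph{linked} if any two edges of $\delta C$ are
joined by a sequence of edges of $\delta C$ in which consecutive edges lie on a
common cell.

\begin{lemma}\label{lem:linked}
Let $C\ne\emptyset,G$ be a cut.
\begin{enumerate}
\item If $C$ is not linked, then $C=C_1\mathbin\triangle C_2$, where
$\delta C_1$ and $\delta C_2$ are non-empty and partition $\delta C$.
\item If $C$ is a linked $K$-cut, then $\partial C$ has diameter less than
$K^2$. In particular, there are only finitely many $G$-orbits of linked
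$K$-cuts.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Partition $\delta C$ into non-empty sets $E_1,E_2$ such that no cell has
edges in both. A cell traverses $\delta C$ an even number of times, so it also
traverses $E_1$ an even number of times. Every closed path arises from a
trivial one by inserting and deleting cells, and so has the same property. Let
$C_1$ be the set of vertices reached from $1$ by traversing $E_1$ an odd number
of times. Then $\delta C_1=E_1$, and $C_2=C\mathbin\triangle C_1$ has boundary
$E_2$.

(ii) Any two edges of $\delta C$ are joined by a sequence with at most $K-1$
steps, and cells have length at most $K$. This bounds the diameter. After a
translation we have $1\in\partial C$, which leaves finitely many choices for
$\delta C$.
\end{proof}

\subsection{Thin cuts and their structure tree}

For a cut $C$ let $\omega_n(C)$ be the number of paths of length $n$ that start
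in $C$ and end in $\ov C$. It is finite because each such path uses $\delta C$.
The \emph{weight} of $C$ is the sequence
\[
\omega(C)=(\omega_1(C),\omega_2(C),\dots).
\]
Weights are added componentwise and compared lexicographically. We have
$\omega(gC)=\omega(\ov C)=\omega(C)$. Since $\omega_1(C)=|\delta C|$, a cut with
fewer boundary edges is lighter.

\begin{definition}
A cut is \emph{thin} if it does not belong to the Boolean algebra generated by
the strictly lighter cuts.
\end{definition}

Translates and complements of thin cuts are thin, while $\emptyset$ and $G$ are
not thin.

\begin{lemma}\label{lem:thin}
The thin cuts are linked $K$-cuts, they generate the Boolean algebra of all
cuts, and they are pairwise nested.
\end{lemma}

\begin{proof}
By (K2) and Lemma~\ref{lem:linked}(i), a cut that is not a linked $K$-cut lies
in the algebra generated by the cuts with fewer boundary edges. This gives the
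first claim.

Suppose that some cuts lie outside the algebra generated by the thin cuts.
Those among them with the fewest boundary edges are linked $K$-cuts, as just
seen. They have only finitely many weights by Lemma~\ref{lem:linked}(ii). So
there is a lightest cut outside the algebra. This cut is thin, a contradiction.

Suppose that $C$ and $D$ are thin, that $\omega(C)\le\omega(D)$, and that no
corner is empty. Sorting paths by the corners that contain their ends shows
that
\[
\omega_n(C)+\omega_n(D)-\omega_n(C\cap D)-\omega_n(\ov C\cap\ov D)
\]
is twice the number of paths of length $n$ from $C\cap\ov D$ to $\ov C\cap D$.
This number is positive for some $n$. The same holds with $\ov D$ in place of
$D$. Hence both pairs $E,E'$ of opposite corners satisfy
\begin{equation}\label{eq:sub}
\omega(E)+\omega(E')<\omega(C)+\omega(D).
\end{equation}
Each of $C,\ov C,D,\ov D$ is thin and is a union of two corners, so it contains
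a corner at least as heavy as itself. Choose corners $E\subseteq D$ and
$E'\subseteq\ov D$ of weight at least $\omega(D)$. By \eqref{eq:sub} they are
not opposite, so we may assume that both lie in $C$. Now $\ov C$ contains a
corner of weight at least $\omega(C)$. It is opposite to $E$ or to $E'$, which
contradicts \eqref{eq:sub}.
\end{proof}

Let $m$ be the number of orbits of thin cuts; it is finite by
Lemma~\ref{lem:linked}(ii). If $C$ is thin, a given vertex lies in
$\partial(gC)=g\,\partial C$ for at most $K$ elements $g$. So each vertex lies
in $\partial C$ for at most $mK$ thin cuts $C$. Following a geodesic from $x$ to
$z$, we obtain
\begin{equation}\label{eq:chain}
\bigl|\{C\text{ thin} : x\in C,\ z\notin C\}\bigr|\le mK\cdot d(x,z).
\end{equation}
The cuts counted here form a chain under inclusion, because they are nested.

Thus Proposition~\ref{prop:tree} applies to the thin cuts. From now on $T$ is
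the resulting \emph{structure tree}, $v$ its base vertex and $d_T$ its metric.
Singletons are cuts, so by Lemma~\ref{lem:thin} any two elements of $G$ are
separated by a thin cut. Hence \emph{the map $g\mapsto gv$ is injective}.

\section{Bounds on the tree of thin cuts}\label{sec:bounds}

We bound in turn the quotient of $T$, the stabilizers, and the distortion of
$g\mapsto gv$.

\begin{lemma}\label{lem:orbits}
We have $m\le K^3$.
\end{lemma}

\begin{proof}
Up to translation there are at most $\sum_{r\in R}|r|^3\le K^3$ triples
$(x,y,z)$ of vertices on a common cell, where $x=y$ is allowed. It suffices to
show that each thin cut $C$ is, for some such triple, the smallest thin cut
containing $x$ and $y$ but not $z$.

Suppose that $C$ is not of this form. Then, whenever $x,y\in C$ lie on a cell
that meets $\ov C$, some thin cut $D\subsetneq C$ contains both. In particular,
each $x\in\partial C$ lies in a thin cut $D\subsetneq C$. These cuts form a
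finite chain by \eqref{eq:chain}; let $D_x$ be the largest. If
$x,y\in\partial C$ are endpoints of two edges of $\delta C$ on a common cell,
then $y\in D_x$ and $x\in D_y$, and so $D_x=D_y$. As $C$ is linked, all $D_x$
are the same cut $D$. From $\partial C\subseteq D\subsetneq C$ we get
$\delta C\subseteq\delta D$. Therefore $\delta D$ is the disjoint union of the
non-empty sets $\delta C$ and $\delta(C\setminus D)$. So $D$ is the difference
of the lighter cuts $C$ and $C\setminus D$, although it is thin.
\end{proof}

\begin{lemma}\label{lem:stab}
Every vertex of $T$ has a stabilizer of order at most $K$ and degree at most
$K^4$.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of a vertex $u$. The cuts $C_e$ with $s(e)=u$ are
pairwise disjoint and are permuted by $H$. So if $h,h'\in H\cap C_e$, then
$h'h^{-1}$ stabilizes $C_e$. The stabilizer of $C_e$ acts freely on
$\partial C_e$, whence $|H\cap C_e|\le K$. Every thin cut, or its complement,
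is contained in one of these $C_e$. Thus every thin cut has a side with at most
$K$ elements of $H$.

By Lemma~\ref{lem:linked}, every $K$-cut is a Boolean combination of at most
$K$ linked $K$-cuts, and these fall into finitely many orbits. So by
Lemma~\ref{lem:thin} there is a number $c$ such that every $K$-cut is a Boolean
combination of at most $c$ thin cuts. After discarding at most $cK$ elements of
$H$, none of these thin cuts separates the remaining ones. Thus every $K$-cut
has a side with at most $cK$ elements of $H$.

Suppose that $H$ is infinite, and take $W\subseteq H$ with $|W|=cK+1$. By (K2),
$\ov W$ is a finite union of $K$-cuts. Each of them misses $W$, and therefore
contains at most $cK$ elements of $H$. This is a contradiction. So $H$ is
finite, and $|H|\le K$ by (K3). Two edges with source $u$ in the same $G$-orbit
are in the same $H$-orbit, so $u$ has degree at most $mK\le K^4$.
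\end{proof}

\begin{lemma}\label{lem:distance}
Let $g\in G$ and $n=d_T(v,gv)$. Then $n\le K^4|g|$ and $|g|\le 2K^6(n+1)$.
\end{lemma}

\begin{proof}
Exactly $n$ thin cuts contain $1$ but not $g$, so the first inequality follows
from \eqref{eq:chain}. For the second, let $\gamma$ be a geodesic from $1$ to
$g$ in $\Gamma$, and $\sigma$ the geodesic from $v$ to $gv$ in $T$. By
injectivity, at most $n+1$ vertices $h$ of $\gamma$ have $hv$ on $\sigma$. Every
other vertex of $\gamma$ lies in $C_e$ for one of the at most $(n+1)K^4$ edges
$e$ with source on $\sigma$ and target off $\sigma$. Such a cut contains
neither $1$ nor $g$, so the first and the last vertex of $\gamma$ in $C_e$
belong to $\partial C_e$. As $\gamma$ is a geodesic, it has at most $K^2$
vertices in $C_e$ by Lemma~\ref{lem:linked}(ii). Hence
$|g|\le(n+1)(1+K^6)$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $G$ have a $K$-bounded presentation $(\Sigma,R)$. There is a graph of
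groups $\cG$ with at most $K^3$ undirected edges and vertex groups of order at
most $K$, together with an isomorphism $\phi\colon\pi_1(\cG,Y_0)\to G$, such
that
\begin{enumerate}
\item for $b\in\Delta$, the element $\phi(b)$ is a product of at most $4K^9$
letters of $\Sigma$;
\item for $a\in\Sigma$, the element $\phi^{-1}(a)$ is a product of at most
$4K^4$ letters of $\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Subdivide every edge of $T$ once. On the new tree $T'$ the action has no
inversions, and the quotient has $m\le K^3$ undirected edges. The stabilizer of
a new vertex contains an edge stabilizer with index at most two. So all
stabilizers are finite, and have order at most $K$ by (K3). Apply
Theorem~\ref{thm:bs} to $T'$, with a lift $T_0$ that contains $v$.

(i) The subtrees $T_0$ and $\phi(b)T_0$ have diameter at most $m$ and are at
distance at most $1$. So $\phi(b)$ moves $v$ by at most $2m+1$ in $T'$, that
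is, by at most $m$ in $T$. Lemma~\ref{lem:distance} gives
$|\phi(b)|\le2K^6(m+1)\le4K^9$.

(ii) An edge with source in $gT_0$ has the form $gh\wt y$ with
$h\in G_{s(y)}$, and its target lies in $ghg_yT_0$. By
Lemma~\ref{lem:distance}, the path from $v$ to $av$ in $T'$ has at most $2K^4$
edges. Following it, we find that $av\in gT_0$ for a product $g$ of at most
$4K^4$ elements of $\phi(\Delta)$. As $T_0$ has only one vertex in each orbit,
$av=gv$, and so $a=g$.
\end{proof}

\section{Bounds for virtually free presentations and for grammars}
\label{sec:inputs}

\subsection{Virtually free presentations}

Let $F(X)$ be the free group on a finite set $X$. Let $S=S'\cup\{1\}$, where
$S'$ is a finite set of further letters and $1$ is the empty word. A
\emph{virtually free presentation} has one rule
\[
ra\to x_{r,a}\,s_{r,a}\qquad
\text{with } x_{r,a}\in(X\cup\ov X)^*,\ s_{r,a}\in S
\]
for each $r\in S'$ and $a\in X\cup\ov X\cup S'$. Together with free reduction
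the rules must be confluent, and for each $a\in S'$ there must be an $r\in S'$
with $s_{r,a}=1$. They then define a group $G$ whose elements are uniquely of
the form $ys$ with $y\in F(X)$ and $s\in S$. Finite extensions of free groups
are the case where $F(X)$ is normal. We measure the input by
$N=|X|+|S|+\sum_{r,a}(|x_{r,a}|+1)$, which is at most linear in the size used
in \cite{SW}. The cones and the bound on subgroups in the next proof are taken
from \cite[Section~4]{SW}.

\begin{proposition}\label{prop:vf}
From a virtually free presentation of size $N$ one can compute in polynomial
time a $4N$-bounded presentation of the same group. Its word problem is
solvable in time polynomial in $N$ and the length of the word.
\end{proposition}

\begin{proof}
Let $\Sigma$ consist of $X\cup S'$ and formal inverses. Let $R$ consist of the
words $a\ov a$ and the rules, written as relators. Their total length is at
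most $4N$. To solve the word problem, eliminate $\ov a$ for $a\in S'$ by means
of a rule $ra\to x_{r,a}$, and compute the normal form from left to right. A
finite subgroup meets $F(X)$ trivially, so its elements lie in different cosets
$F(X)s$. This proves (K3).

For (K2), let $x$ be a non-empty reduced word. The \emph{cone} $C(x)$ consists
of all $ys$ such that $s\in S$ and the reduced word $y$ begins with $x$. It is
connected in $\Gamma$. In the Cayley tree of $F(X)$, a single edge $e$ separates
the words beginning with $x$ from the others. Every edge of $\Gamma$, suitably
oriented, has a label $a\in X\cup S'$ and leads from some $yr$ to
$yx_{r,a}s_{r,a}$; here $x_{1,a}s_{1,a}$ denotes the normal form of $a$. If this
edge is in $\delta C(x)$, then the path in the tree that starts at $y$ with
label $x_{r,a}$ traverses $e$. Given $r$ and $a$, the position in $x_{r,a}$ at
which this happens determines $y$. Therefore
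\[
|\delta C(x)|\le\sum_{r\in S}\ \sum_{a\in X\cup S'}|x_{r,a}|\le N.
\]
Now let $C$ be any cut. For large $n$, the cones $C(x)$ with $x$ of length $n$
avoid $\partial C$, so each lies in $C$ or in $\ov C$. They cover all but
finitely many elements of $G$. Hence $C$ is a finite union of cones and
singletons, and singletons are $2N$-cuts.
\end{proof}

\subsection{Context-free grammars}

Let the finite alphabet $\Theta$ generate $G$ as a monoid, and let
$L\subseteq\Theta^*$ be the set of words representing $1$. Consider a
context-free grammar for $L$ with variables $V$ and start symbol $Z_0$. Its
size is $N=|V|+|\Theta|+\sum_{Z\to\alpha}|\alpha|$. We need no normal form, but
we delete all variables that occur in no derivation of a word of $L$. This
takes polynomial time \cite{HU}.

If $Z_0\Rightarrow^*uZu'$ and $Z\Rightarrow^*w$ with $u,u',w\in\Theta^*$, then
$uwu'=1$ in $G$. So all terminal words derived from $Z$ represent one element
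of $G$, and we let $Z$ stand for it. Let $\Sigma$ consist of $V\cup\Theta$ and
formal inverses. Let $R$ consist of $Z_0$, the words $a\ov a$, and the words
$\ov Z\alpha$ for all productions $Z\to\alpha$. This is the group that Hotz
\cite{Hotz} associates with a grammar.

The pair $(\Sigma,R)$ presents $G$. Indeed, the relators hold in $G$.
Conversely, they imply that each variable equals a terminal word and that each
word of $L$ equals $1$. Hence they also imply that each inverse letter equals a
terminal word. So modulo $R$ any word that is trivial in $G$ equals a word of
$L$, and thus $1$. Note that $2\le|\Sigma|\le2N$ and that $R$ has total length
at most $6N$.

Distances below refer to $\Sigma$, not to $\Theta$. This is what saves an
exponential: the words derived from a variable may all be long, but one of them
stays close to the identity.

\begin{lemma}\label{lem:words}
Each $a\in\Sigma$ is represented by a word $w_a\in\Theta^*$ all of whose
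prefixes represent elements of $B(2N)$. These words can be computed in time
$2^{\Oh(N\log N)}$.
\end{lemma}

\begin{proof}
The usual emptiness test orders the variables and selects for each a production
whose right side has only terminals and earlier variables. Expand
$Z\in V\cup\Theta$ by these productions into a word $w_Z$; its length is at
most $N^N$. The prefix preceding a leaf of the derivation tree equals, in $G$,
the product of the symbols that hang to the left of the branch to this leaf.
The productions on a branch are distinct, so there are at most $N$ such
symbols. Thus all prefixes of $w_Z$ lie in $B(N)$.

A shortest chain of productions leading from $Z_0$ to $Z$ repeats no
production, so it gives $Z_0\Rightarrow^*\alpha Z\beta$ with at most $N$ symbols
in $\alpha\beta$. Then $\ov Z=\beta\alpha$ in $G$. To obtain $w_{\ov Z}$,
replace each symbol $Z'$ of $\beta\alpha$ by $w_{Z'}$.
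\end{proof}

The next lemma is the triangle argument of Muller and Schupp \cite{MS83}, now
with a linear constant. Put $k=5N$.

\begin{lemma}\label{lem:triangle}
If $\gamma_1\gamma_2\gamma_3$ is a closed path in $\Gamma$, then there are
vertices $x_i$ on $\gamma_i$, for $i=1,2,3$, at pairwise distance at most $k$.
\end{lemma}

\begin{proof}
Replace each edge labeled $a$ by the path labeled $w_a$. Every vertex of the
new $i$-th path is within $2N$ of $\gamma_i$, so it suffices to find vertices
on the three new paths at pairwise distance at most $N$. The new closed path
spells a word of $L$, and its second part occupies an interval $[i,j]$ of
positions between letters. In a derivation tree, choose a node whose interval
$[p,q]$ contains $[i,j]$, while the interval of no child does. If the node is a
leaf, then $q-p\le1$ and we take the positions $p,i,q$. Otherwise some endpoint
$r$ of the interval of a child lies in $[i,j]$, and we take $p,r,q$. The
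vertices at these positions lie on a path labeled by the right side of one
production.
\end{proof}

In the following proof, (K2) is obtained as in \cite{MS85}. For (K3) we use
the argument with centers that is familiar from hyperbolic groups
\cite[III.$\Gamma$.3]{BH}.

\begin{proposition}\label{prop:cf}
The presentation $(\Sigma,R)$ is $K$-bounded for $K=(2N)^{40N+2}$. Its word
problem is solvable in time polynomial in $K$ and the length of the word.
\end{proposition}

\begin{proof}
For the word problem, substitute $w_a$ for each letter $a$ and test membership
in $L$ \cite{HU}. Condition (K1) is clear. Note that $|B(n)|\le(2N)^{n+1}$ and
$K=(2N)^{8k+2}$.

(K2) Given a cut $C$, choose $n$ with $\partial C\subseteq B(n)$. Then $C$ is a
finite union of singletons and components $D$ of $\Gamma-B(n)$. Let
$u,u'\in\partial D$, so that $|u|=|u'|=n+1$. Apply Lemma~\ref{lem:triangle} to
a geodesic from $1$ to $u$, a path in $D$ from $u$ to $u'$, and a geodesic from
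$u'$ to $1$. As $|x_2|\ge n+1$, we have $|x_1|,|x_3|\ge n+1-k$. Hence
$d(u,x_1),d(u',x_3)\le k$ and $d(u,u')\le3k$. It follows that
$|\delta D|\le2N|B(3k)|\le K$.

(K3) Let $H$ be a finite subgroup, and let $x,y\in H$ realize its diameter
$\ell$. On a geodesic from $x$ to $y$ choose a vertex $c$ at distance at least
$\lfloor\ell/2\rfloor$ from both ends. Given $z\in G$, apply
Lemma~\ref{lem:triangle} to the two parts into which $c$ divides the geodesic,
and to a path that follows geodesics from $y$ to $z$ and from $z$ to $x$. Since
$c$ lies between $x_1$ and $x_2$, we have $d(c,x_3)\le2k$. The vertex $x_3$
lies on a geodesic from $z$ to some $u\in\{x,y\}$, and
$d(u,x_3)\ge\lfloor\ell/2\rfloor-2k$. Consequently
\[
d(z,c)\le d(z,u)-d(u,x_3)+2k
\le\max\{d(z,x),d(z,y)\}-\lfloor\ell/2\rfloor+4k.
\]
Taking $z\in H$ shows that all of $H$ is within $\lceil\ell/2\rceil+4k$ of $c$,
and hence also of $hc$ for every $h\in H$. Taking $z=hc$ now gives
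$d(hc,c)\le8k+1$. So $|H|\le|B(8k+1)|\le K$.
\end{proof}

\section{Main results: finding a graph of groups}\label{sec:main}

\begin{theorem}\label{thm:A}
Given a context-free grammar of size $N$ for the word problem of a group $G$, a
finite graph of finite groups $\cG$ and an isomorphism $\pi_1(\cG,Y_0)\to G$
can be computed in $\NTIME(2^{\Oh(N\log N)})$.
\end{theorem}

\begin{theorem}\label{thm:B}
Given a virtually free presentation of a group $G$, a finite graph of finite
groups $\cG$ and an isomorphism $\pi_1(\cG,Y_0)\to G$ can be computed in \NP.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Compute the $K$-bounded presentation $(\Sigma,R)$ of
Proposition~\ref{prop:cf} or~\ref{prop:vf}, where $K=(2N)^{40N+2}$ or $K=4N$,
respectively. Within the size bounds of Proposition~\ref{prop:small}, guess
$\cG$, $Y_0$ and monoid homomorphisms $\phi\colon\Delta^*\to\Sigma^*$ and
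$\psi\colon\Sigma^*\to\Delta^*$. Check that the tables describe a graph of
groups with spanning tree $Y_0$, and that
\begin{enumerate}
\item in $G$, the map $\phi$ respects the defining relations of
$\pi_1(\cG,Y_0)$, and $\phi(\psi(a))=a$ for all $a\in\Sigma$;
\item in $\pi_1(\cG,Y_0)$, we have $\psi(r)=1$ for all $r\in R$, and
$\psi(\phi(b))=b$ for all $b\in\Delta$.
\end{enumerate}
These conditions say precisely that $\phi$ and $\psi$ induce mutually inverse
isomorphisms. So every accepted guess is correct, and by
Proposition~\ref{prop:small} some guess is accepted. The conditions amount to
$K^{\Oh(1)}$ instances of the two word problems, each of length $K^{\Oh(1)}$.
By Sections~\ref{sec:bs} and~\ref{sec:inputs} the total time is $K^{\Oh(1)}$.
\end{proof}

\section{Deciding isomorphism by slide moves}\label{sec:iso}

This section follows \cite[Section~6]{SW}. A graph of groups is \emph{reduced}
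if $\iota_y$ is surjective only for loops $y$. If $\iota_y$ is surjective and
$y$ is not a loop, we can contract $y$, embedding $G_{s(y)}$ into $G_{t(y)}$ by
$\iota_{\ov y}\iota_y^{-1}$. Repeating this gives, in polynomial time, a
reduced graph of groups with the same fundamental group.

Two further operations preserve the fundamental group. A \emph{twist} composes
some $\iota_x$ with an inner automorphism of $G_{s(x)}$. A \emph{slide} applies
to edges $x,y$ with $x\notin\{y,\ov y\}$, $s(x)=s(y)$ and
$\iota_x(G_x)\subseteq\iota_y(G_y)$. It moves the source of $x$ to $t(y)$ and
replaces $\iota_x$ by $\iota_{\ov y}\iota_y^{-1}\iota_x$. By an
\emph{isomorphism} of graphs of groups we mean a graph isomorphism together
with isomorphisms of the vertex and edge groups that commute with the
embeddings.

\begin{proposition}[Forester; Clay and Forester]\label{prop:slides}
Two reduced finite graphs of finite groups have isomorphic fundamental groups
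if and only if finitely many twists and slides make the first isomorphic to the
second.
\end{proposition}

This is a special case of the following published results. Two $G$-trees with
finite quotients lie in the same deformation space if the same subgroups of $G$
fix a vertex in each \cite[Theorem~1.1]{Forester}. Two reduced trees in a
deformation space are related by finitely many slides, provided that no graph
of groups in that space has a loop with exactly one surjective embedding
\cite[Corollary~3.5]{CF}; see also \cite[Theorem~7.2]{GL}. In our case the
subgroups fixing a vertex are exactly the finite ones, so both hypotheses hold.
Twists appear because a $G$-tree determines its graph of groups only up to
twists and isomorphism \cite{Bass}.

\begin{theorem}\label{thm:C}
For two context-free grammars of size at most $N$ that generate word problems of
groups, isomorphism of these groups can be decided in
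$\DSPACE(2^{\Oh(N\log N)})$.
\end{theorem}

\begin{theorem}\label{thm:D}
Isomorphism of two groups given by virtually free presentations can be decided
in \PSPACE.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:D}]
Compute graphs of groups for both inputs by Theorem~\ref{thm:A}
or~\ref{thm:B}, and make them reduced. Apply guessed twists and slides to the
first, storing only the current graph of groups. Finally, guess and check an
isomorphism to the second. By Proposition~\ref{prop:slides}, some computation
accepts exactly if the groups are isomorphic. The moves change neither the
vertex and edge groups nor their number, so space $K^{\Oh(1)}$ suffices, with
$K$ as in Section~\ref{sec:main}. Savitch's theorem \cite{HU} gives a
deterministic algorithm in space $K^{\Oh(1)}$.
\end{proof}

\section{Concluding remarks and open questions}

All four results come from Proposition~\ref{prop:small}; the two kinds of input
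differ only in the value of $K$. Proposition~\ref{prop:cf} also answers two
questions from \cite[Section~7]{SW}. If the word problem of a group has a
grammar of size $N$, then its finite subgroups have order $2^{\Oh(N\log N)}$,
so the doubly exponential bound is not tight. In particular, a grammar for the
word problem of a group of order $n$ has size $\Omega(\log n/\log\log n)$,
which rules out size $\log\log n$. We leave three questions.
\begin{itemize}
\item Can the factor $\log N$ be removed from the exponent? No more is
possible: the productions $Z_0\to A_nZ_0\mid1$, $A_0\to a$ and
$A_i\to A_{i-1}A_{i-1}$ for $1\le i\le n$ generate the word problem of
$\mathbb Z/2^n\mathbb Z$.
\item Can the thin cuts of a virtually free presentation be found, up to
translation, in deterministic polynomial time?
\item Is the problem of Theorem~\ref{thm:D} complete for \PSPACE?
\end{itemize}

\end{document}
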